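\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\S{\mathbb{S}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\W{\mathbb{W}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\oo{\mathcal{O}}
\def\I{\mathbf{I}}

\title{A Short Proof of Continuity in Bayes's Formula, with Applications
to Markov Decision Models with Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Feinberg, Kasyanov, and
Zgurovsky on almost sure weak convergence, along a subsequence, of
conditional distributions that depend on a parameter. First, it observes
that, relative to one dominating measure, the hypothesis of the theorem
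means that the numerators and the denominator in Bayes's formula converge
in $L^1$. The theorem then follows by choosing a subsequence and dividing.
Second, it obtains from the same construction the weak continuity of
transition probabilities for posterior distributions in Partially
Observable Markov Decision Processes and in Markov Decision Models with
Incomplete Information.
\end{abstract}

\section{Introduction}\label{S1}

This paper concerns the dependence of posterior distributions on a
parameter. Suppose that the joint law of a hidden state and an observation
varies with the parameter. Feinberg et al.~\cite[Theorem~4.4]{FKZ14} proved
that, if the probabilities of certain open rectangles are equicontinuous at
a point, then each sequence of parameters converging to this point has a
subsequence along which the posterior distributions converge weakly almost
surely. This is the main theorem of \cite{FKZ14}, and the new results of
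that paper on Partially Observable Markov Decision Processes (POMDPs) and
Markov Decision Models with Incomplete Information (MDMIIs) rest on it. Our
purpose is to prove it, in full generality, in a simpler way.

Section~\ref{S2} recalls two textbook facts. Section~\ref{S3} states the
theorem as Theorem~\ref{t:main} and proves it. Sections~\ref{S4} and
\ref{S5}, which are not needed for that proof, derive the applications
\cite[Theorems~5.5 and 6.1]{FKZ14} to POMDPs and MDMIIs.

The difficulty in the theorem is that each posterior distribution is
integrated against its own law of the observation. Feinberg et
al.~\cite{FKZ14} overcome it with a converse to the dominated convergence
theorem for varying measures \cite[Lemma~4.8]{FKZ14}, which is imported from
\cite{FKZ16} and was later developed into the uniform Fatou lemma
\cite{UFL}. Before applying it, they extend the equicontinuity to two larger
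classes of sets \cite[Lemmas~4.3 and 4.9]{FKZ14}. They conclude with nested
subsequences, a diagonal argument, and partitions of open sets.

Kara et al.~\cite{KSY} found a more concise approach for POMDPs. It tests
the posterior distributions against a countable family of continuous
functions that determines weak convergence, and it exchanges one law of the
observation for another by a total variation estimate. Feinberg and
Kasyanov~\cite[proof of Theorem~4]{FK} carried this out for general kernels,
and theirs is the shortest derivation of the conclusion of
Theorem~\ref{t:main} that we know of. However, its hypothesis is stated for
the test functions. The passage from open rectangles to test functions is a
separate result in the theory of semi-uniform Feller kernels; see Feinberg
et al.~\cite[Theorems~3 and 4]{FKZ23} and \cite{FKZ22}.

The proof given here uses a single measure that dominates all the laws of
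the observation along the sequence. Each posterior probability is then a
ratio of two densities, and the hypothesis says precisely that both
densities converge in $L^1$. No limit theorem for varying measures and no
exchange estimate are needed, because the measure does not vary. No test
functions are needed either, and equicontinuity is applied only to the sets
for which it is assumed, because the rest of the argument takes place at a
fixed observation. The one added tool is the Radon--Nikodym theorem.

The individual devices are classical, and we claim only their use to shorten
this proof. Countable mixtures serve as dominating measures in Halmos and
Savage~\cite{HS}. Writing a posterior distribution as a ratio under a
reference measure is standard in filtering; see Kallianpur and
Striebel~\cite{KS}. Convergence of conditional expectations under varying
measures was studied by G\"anssler and Pfanzagl~\cite{GP}, by Landers and
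Rogge~\cite{LR}, and, through a change of measure, by Goggin~\cite{Go}.
Regularity of measures is used for a similar purpose in
\cite[Theorem~2.5]{FKZ14}, and the step from $L^1$ convergence to an almost
surely convergent subsequence also occurs in \cite{FK}. The last lines of
our proof reproduce the usual argument for the criterion in
Billingsley~\cite[Theorem~2.2]{Bil}; see also \cite[Corollary~3.8]{FKZ14}.

\section{Two Facts on Measures on Metric Spaces}\label{S2}

For a metric space $\S$, we write $\tau(\S)$ for its topology, $\B(\S)$ for
its Borel $\sigma$-field, and $\P(\S)$ for the set of Borel probability
measures on $\S$. Weak convergence in $\P(\S)$ means convergence of the
integrals of all bounded continuous functions.

\begin{theorem}\label{t:reg}
{\rm (Billingsley~\cite[Theorem~1.1]{Bil}).}
If $\mu$ is a finite Borel measure on $\S$, $B\in\B(\S)$, and
$\varepsilon>0$, then $\mu(C\setminus B)<\varepsilon$ for some open set
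$C\supseteq B$.
\end{theorem}

\begin{theorem}\label{t:port}
{\rm (Billingsley~\cite[Theorem~2.1]{Bil}).}
A sequence $\{\nu_k\}$ in $\P(\S)$ converges weakly to $\nu\in\P(\S)$ if and
only if $\liminf_{k\to\infty}\nu_k(\oo)\ge\nu(\oo)$ for all
$\oo\in\tau(\S)$.
\end{theorem}

\section{Continuity of Conditional Distributions}\label{S3}

Let $\S_1$, $\S_2$, and $\S_3$ be Borel subsets of Polish spaces. Consider a
stochastic kernel $P$ on $\S_1\times\S_2$ given $\S_3$ and its marginal
$P'(C|s_3):=P(\S_1\times C|s_3)$. Let $H$ be any stochastic kernel on $\S_1$
given $\S_2\times\S_3$ such that
\begin{equation}\label{eq:H}
P(B\times C|s_3)=\int_C H(B|s_2,s_3)P'(ds_2|s_3),
\qquad B\in\B(\S_1),\ C\in\B(\S_2),\ s_3\in\S_3.
\end{equation}
Such kernels exist; Bertsekas and Shreve~\cite[Proposition~7.27]{BS}. For
$B\in\B(\S_1)$, the family of functions
$\mathcal{P}_B:=\{P(B\times C|\,\cdot\,):C\in\tau(\S_2)\}$ is
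\emph{equicontinuous at} $s_3\in\S_3$ if
\begin{equation}\label{eq:EC}
\sup_{C\in\tau(\S_2)}|P(B\times C|s)-P(B\times C|s_3)|\to0
\qquad\mbox{as }s\to s_3.
\end{equation}

\begin{theorem}\label{t:main}
{\rm (Feinberg et al.~\cite[Theorem~4.4]{FKZ14}).}
Fix $s_3\in\S_3$, and suppose that $\tau_b$ is a countable base of the
topology on $\S_1$ such that:
\begin{itemize}
\item[(i)] $\S_1\in\tau_b$;
\item[(ii)] $\mathcal{P}_\oo$ is equicontinuous at $s_3$ whenever $\oo$ is
an intersection of $N$ sets from $\tau_b$, $N=1,2,\ldots.$
\end{itemize}
If $s_3^{(n)}\to s_3$ in $\S_3$, then there are indices $n_1<n_2<\cdots$ and
a set $C^*\in\B(\S_2)$ such that $P'(C^*|s_3)=1$ and, for every
$s_2\in C^*$, the measures $H(\,\cdot\,|s_2,s_3^{(n_k)})$ converge weakly to
$H(\,\cdot\,|s_2,s_3)$ as $k\to\infty$.
\end{theorem}

Before the proof we record a small strengthening, which is not used below.

\begin{corollary}\label{c:i}
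Theorem~\ref{t:main} remains true without assumption (i).
\end{corollary}

\begin{proof}
Denote the supremum in \eqref{eq:EC} by $\delta(B,s)$, and let $U$ be a
finite union of sets from $\tau_b$. By (ii) and inclusion--exclusion,
$\delta(U,s)\to0$ as $s\to s_3$. For each open $C$, both $P(U^c\times C|s)$
and $P(U^c\times C|s_3)$ lie between $0$ and
$P(U^c\times\S_2|s_3)+\delta(U,s)$. Hence
$\delta(\S_1,s)\le2\delta(U,s)+P(U^c\times\S_2|s_3)$. Letting $s\to s_3$ and
then $U\uparrow\S_1$ shows that the base $\tau_b\cup\{\S_1\}$ satisfies (i)
and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $s_3^{(0)}:=s_3$, and list the finite intersections of sets from
$\tau_b$ as $\oo_1=\S_1,\oo_2,\ldots,$ with repetitions allowed. By the
Radon--Nikodym theorem, each $P'(\,\cdot\,|s_3^{(n)})$ has a Borel density
$p_n:\S_2\to[0,\infty)$ with respect to the finite measure
$\lambda:=\sum_{m\ge0}2^{-m}P'(\,\cdot\,|s_3^{(m)})$. So \eqref{eq:H} gives
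\[
P(\oo_j\times C|s_3^{(n)})=\int_C g_{n,j}\,d\lambda,
\qquad\mbox{where}\quad
g_{n,j}(s_2):=p_n(s_2)H(\oo_j|s_2,s_3^{(n)}).
\]
Note that $g_{n,1}=p_n$.

For a $\lambda$-integrable Borel function $g$, we have
$\int|g|\,d\lambda=\int_{\{g>0\}}g\,d\lambda-\int_{\{g<0\}}g\,d\lambda$. By
Theorem~\ref{t:reg} with $d\mu=|g|\,d\lambda$, each integral on the right is
a limit of integrals of $g$ over open sets. Taking $g=g_{n,j}-g_{0,j}$ and
using (ii), we obtain, for every $j$, as $n\to\infty$,
\begin{equation}\label{eq:L1}
\int|g_{n,j}-g_{0,j}|\,d\lambda\le
2\sup_{C\in\tau(\S_2)}
|P(\oo_j\times C|s_3^{(n)})-P(\oo_j\times C|s_3)|\to0.
\end{equation}

Choose $n_1<n_2<\cdots$ so that $\int|g_{n_k,j}-g_{0,j}|\,d\lambda\le2^{-k}$
for $j=1,\ldots,k$. For each $j$, the series
$\sum_{k\ge j}|g_{n_k,j}-g_{0,j}|$ has a finite integral, so its terms tend
to zero $\lambda$-almost everywhere. Therefore the Borel set
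\[
C^*:=\{s_2\in\S_2:\ p_0(s_2)>0\ \mbox{ and }\
g_{n_k,j}(s_2)\to g_{0,j}(s_2)\mbox{ for all }j\}
\]
satisfies $P'(C^*|s_3)=\int_{C^*}p_0\,d\lambda=1$.

Fix $s_2\in C^*$, and write $\nu_k:=H(\,\cdot\,|s_2,s_3^{(n_k)})$ and
$\nu:=H(\,\cdot\,|s_2,s_3)$. The case $j=1$ gives
$p_{n_k}(s_2)\to p_0(s_2)>0$, so for large $k$ we may divide:
\[
\nu_k(\oo_j)=\frac{g_{n_k,j}(s_2)}{p_{n_k}(s_2)}\ \longrightarrow\
\frac{g_{0,j}(s_2)}{p_0(s_2)}=\nu(\oo_j),\qquad j=1,2,\ldots.
\]
By inclusion--exclusion, $\nu_k(U)\to\nu(U)$ for every finite union $U$ of
sets from $\tau_b$. An open set $\oo\subseteq\S_1$ is the union of an
increasing sequence of such sets $U_m$, and hence
$\liminf_{k}\nu_k(\oo)\ge\sup_m\nu(U_m)=\nu(\oo)$. By Theorem~\ref{t:port},
$\nu_k$ converges weakly to $\nu$.
\end{proof}

\section{Application to Partially Observable Markov Decision
Processes}\label{S4}

Let the state space $\X$, the observation space $\Y$, and the action space
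$\A$ be Borel subsets of Polish spaces. The dynamics of a POMDP are given by
a transition kernel $T$ on $\X$ given $\X\times\A$ and an observation kernel
$Q$ on $\Y$ given $\A\times\X$. If the current state has distribution
$z\in\P(\X)$ and the action is $a$, then the next state and observation have
the joint law
\[
R(B\times C|z,a):=\int_\X\int_B Q(C|a,x')T(dx'|x,a)z(dx).
\]
We use Section~\ref{S3} with $P=R$, $\S_1=\X$, $\S_2=\Y$, and
$\S_3=\P(\X)\times\A$, where $\P(\X)$ carries the weak topology. Let $R'$ be
the marginal of $R$ on $\Y$, and let $H(z,a,y)\in\P(\X)$ be the conditional
distribution from \eqref{eq:H}. The posterior distributions evolve according
to the kernel
\[
q(D|z,a):=\int_\Y\I\{H(z,a,y)\in D\}R'(dy|z,a),\qquad D\in\B(\P(\X)).
\]
Weak continuity of $q$ is the condition on the dynamics in the theorem on
the existence of optimal policies \cite[Theorem~5.1]{FKZ14}. With the
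measure $\lambda$ at hand, it follows from the ordinary Fatou lemma.

\begin{theorem}\label{t:pomdp}
{\rm (Feinberg et al.~\cite[Theorem~5.5]{FKZ14}).}
Suppose that the topology on $\X$ has a countable base containing $\X$ such
that, for each finite intersection $\oo$ of its elements, the family
$\mathcal{R}_\oo:=\{R(\oo\times C|\,\cdot\,):C\in\tau(\Y)\}$ is
equicontinuous at every point of $\P(\X)\times\A$. Then:
\begin{itemize}
\item[(i)] $R'$ is continuous in total variation, and each sequence
$(z^{(n)},a^{(n)})\to(z,a)$ has a subsequence along which
$H(z^{(n)},a^{(n)},y)$ converges weakly to $H(z,a,y)$ for
$R'(\,\cdot\,|z,a)$-almost all $y$;
\item[(ii)] $q$ is weakly continuous.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (i) consists of \eqref{eq:L1} with $j=1$ and the conclusion of
Theorem~\ref{t:main}. For (ii), let $(z^{(n)},a^{(n)})\to(z,a)$, and take
$\lambda$, $p_n$, $n_k$, and $C^*$ from the proof of that theorem. If
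$D\subseteq\P(\X)$ is open and $y\in C^*$, then
\[
\liminf_{k\to\infty}\I\{H(z^{(n_k)},a^{(n_k)},y)\in D\}\,p_{n_k}(y)
\ge\I\{H(z,a,y)\in D\}\,p_0(y).
\]
Integrating over $C^*$ with respect to $\lambda$ and using Fatou's lemma, we
get $\liminf_k q(D|z^{(n_k)},a^{(n_k)})\ge q(D|z,a)$. By
Theorem~\ref{t:port}, $q(\,\cdot\,|z^{(n_k)},a^{(n_k)})$ converges weakly to
$q(\,\cdot\,|z,a)$. Since every sequence converging to $(z,a)$ has such a
subsequence, (ii) holds.
\end{proof}

\section{Application to Markov Decision Models with Incomplete
Information}\label{S5}

In an MDMII the state has an observed and a hidden coordinate. Thus
$\X=\Y\times\W$, where $\W$ is a Borel subset of a Polish space, and
$Q(C|a,(y,w))=\I\{y\in C\}$. To apply Theorem~\ref{t:pomdp}, we need to know
that equicontinuity survives integration with respect to $z$. This is
classical; see Parthasarathy~\cite[Theorem~II.6.8]{Par}. We include the
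standard argument based on Skorokhod's theorem \cite[Theorem~6.7]{Bil}: if
$z^{(n)}\to z$ weakly on a separable metric space, then some probability
space carries random elements $\xi_n$ and $\xi$ with laws $z^{(n)}$ and $z$
such that $\xi_n\to\xi$ almost surely.

\begin{theorem}\label{t:mdmii}
{\rm (Feinberg et al.~\cite[Theorem~6.1]{FKZ14}).}
Suppose that the topology on $\W$ has a countable base $\tau_b^\W$
containing $\W$ such that, for each finite intersection $\oo$ of its
elements, the family $\{T(C\times\oo|\,\cdot\,):C\in\tau(\Y)\}$ is
equicontinuous at every point of $\X\times\A$. Then $q$ is weakly
continuous.
\end{theorem}

\begin{proof}
Take a countable base for $\Y$ containing $\Y$. The products of its elements
with those of $\tau_b^\W$ form a countable base for $\X$ containing $\X$. A
finite intersection of such products is a set $V\times\oo$, where
$V\in\tau(\Y)$ and $\oo$ is a finite intersection of sets from $\tau_b^\W$.
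Let $(z^{(n)},a^{(n)})\to(z,a)$, and take $\xi_n\to\xi$ as above. For
arbitrary $C_n\in\tau(\Y)$,
\begin{multline*}
R(V\times\oo\times C_n|z^{(n)},a^{(n)})-R(V\times\oo\times C_n|z,a)\\
=\E\bigl[T((V\cap C_n)\times\oo|\xi_n,a^{(n)})
-T((V\cap C_n)\times\oo|\xi,a)\bigr]\to0,
\end{multline*}
by equicontinuity at $(\xi,a)$ and bounded convergence. Since the sets $C_n$
are arbitrary, $\mathcal{R}_{V\times\oo}$ is equicontinuous at $(z,a)$, and
Theorem~\ref{t:pomdp} applies.
\end{proof}

\end{document}
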